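\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{q}{Question}

\DeclareMathOperator{\Ha}{H}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Nehari's theorem at the endpoint]{Nehari's Theorem at the Schatten Endpoint for Planar Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every convex set $\Omega\subset\R^2$, a Hankel operator on the Paley--Wiener space $\PW(\Omega)$ which lies in the Schatten class $S^4$ has a bounded symbol, with an absolute constant. No larger symmetrically normed ideal works for all $\Omega$. For the disc, and for every bounded set with positively curved $C^2$ boundary, we show that the largest such ideal is the weak class $S^{4,\infty}$.
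\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be open and convex. The Paley--Wiener space $\PW(\Omega)$ consists of the functions in $L^2(\R^n)$ whose Fourier transform vanishes outside $\Omega$. A distribution $\widehat\phi$ on $2\Omega$ generates the Hankel operator
$$\widehat{\Ha_\phi f}(\zeta)=\int_\Omega\widehat\phi(\zeta+\zeta')\hat f(\zeta')\,d\zeta',\qquad \zeta\in\Omega,$$
defined at first for $\hat f\in C_c^\infty(\Omega)$. We say that $\Ha_\phi$ has a bounded symbol if $\Ha_\phi=\Ha_\psi$ for some $\psi\in L^\infty(\R^n)$. Write
$$\Lambda(f)=\int\widehat\phi\,\hat f,\qquad \hat f\in C_c^\infty(2\Omega).$$
By the Hahn--Banach theorem, a symbol with $\|\psi\|_{\infty}\leq C$ exists exactly when $|\Lambda(f)|\leq C\|f\|_{1}$ for all such $f$.

Every bounded Hankel operator has a bounded symbol when $\Omega$ is a half-line, by Nehari's theorem \cite{Ne}, or an interval, by a theorem of Rochberg \cite{Ro}. Brevig and Perfekt \cite{BrP2} showed that this is false for the disc, and asked whether the Hilbert--Schmidt condition is sufficient. This was confirmed for balls by Bampouras and Perfekt \cite{BaP2}, and for all convex sets without lines by Bampouras \cite{Ba2}. In the other direction, Bampouras \cite{Ba1} proved that for sufficiently smooth sets, such as the disc, membership of $S^p$ is not sufficient when $p>4$.

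The same exponents occur for multiplicative Hankel forms, that is, on the infinite torus. There Helson \cite{He} proved that $S^2$ is sufficient, and Bampouras \cite{Ba3}, improving on Brevig and Perfekt \cite{BrP1}, found counterexamples for all $p>4$. The paper \cite{Ba3} draws attention to the common threshold, and to the endpoint $p=4$ in particular. Ma, Lu and Zu \cite{MLZ} have since shown that $S^4$ is sufficient on the infinite torus. Their proof treats one variable at a time, which is not possible for a curved set. This leaves the following problem.

\begin{q}
Does every Hankel operator in $S^4(\PW(\Omega))$ have a bounded symbol? What is the weakest condition on the singular values that guarantees one?
\end{q}

We answer this in the plane. Our first result needs no regularity of the boundary.

\begin{theo}\label{thm1}
There is an absolute constant $C$ with the following property. If $\Omega\subset\R^2$ is open and convex and $\Ha_\phi\in S^4(\PW(\Omega))$, then $\Ha_\phi=\Ha_\psi$ for a function $\psi$ with $\|\psi\|_{\infty}\leq C\|\Ha_\phi\|_{S^4}$.
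\end{theo}

Uniform curvature allows us to go beyond $S^4$. Recall that $T\in S^{4,\infty}$ means that the singular values of $T$ satisfy $s_k(T)=O(k^{-1/4})$.

\begin{theo}\label{thm2}
Let $\Omega\subset\R^2$ be a bounded open convex set with $C^2$ boundary of positive curvature. Then every Hankel operator in $S^{4,\infty}(\PW(\Omega))$ has a bounded symbol.
\end{theo}

Neither theorem can be improved. By an \emph{ideal} we mean the symmetrically normed ideal $\mathcal J$ of all compact operators on which a given symmetric norming function is finite \cite{GK}. We say that Nehari's theorem holds in $\mathcal J$ for $\Omega$ if every Hankel operator on $\PW(\Omega)$ that belongs to $\mathcal J$ has a bounded symbol.

\begin{theo}\label{thm3}
Let $\mathcal J$ be an ideal.
\begin{enumerate}
\item[(a)] Nehari's theorem holds in $\mathcal J$ for all open convex $\Omega\subset\R^2$ if and only if $\mathcal J\subset S^4$.
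\item[(b)] For $\Omega$ as in Theorem \ref{thm2}, Nehari's theorem holds in $\mathcal J$ if and only if $\mathcal J\subset S^{4,\infty}$.
\end{enumerate}
\end{theo}

We prove Theorem \ref{thm1} by bounding the $\ell^{4/3}$ norm of the wave packet coefficients of $f$ by $\|f\|_1$. This is essentially an embedding into one of the Besov spaces of \cite{BaP1}. Its discrete precursor is Yudin's inequality for Fourier coefficients on a convex curve, see Fournier \cite{Fo}. As is customary in one variable (see for instance \cite{Bo}), we remove the large values of $f$ with outer functions. Here each boundary direction needs its own outer function, and the different phases destroy the orthogonality of the wave packets. To deal with this we regard the sum over directions as an integral against a rough path. We estimate it by the compensated Riemann sums of Lyons \cite{Ly} and Gubinelli \cite{Gu}, on a partition into pieces of equal mass as in Christ and Kiselev \cite{CK}. The required $L^4$ estimate follows the argument of Fefferman \cite{Fe} and C\'ordoba \cite{Co}, which Seeger and Ziesler \cite{SZ} adapted to general convex curves.

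The proof uses the ordering of the boundary curve. We do not settle the Question for general convex sets, or for balls, in dimensions $n\geq3$.

\section{Proof of Theorem \ref{thm1}}
All implicit constants in this section are absolute. We write $z=(x,t)$ for the space variable, $\zeta=(\xi,\tau)$ for the frequency variable, and $\jb{t}=1+|t|$. The spectrum of a function is the support of its Fourier transform.

\subsection{Decomposition of a boundary layer}
Let $\gamma\in C^2(\R)$ satisfy $0<\inf\gamma''\leq\sup\gamma''<\infty$; no constant will depend on these two bounds. Let $\mathcal E=\{\tau\geq\gamma(\xi)\}$. For $\delta>0$ define $\ell=\ell^\delta(\xi)>0$ and $a=a^\delta(\xi)$ by
$$\gamma(\xi+\ell)+\gamma(\xi-\ell)-2\gamma(\xi)=2\delta,\qquad a=\frac{\gamma(\xi+\ell)-\gamma(\xi-\ell)}{2\ell}.$$
Then
\begin{equation}\label{ell}
|\ell'|\leq1,\qquad \ell^\delta\leq\ell^{8\delta}\leq8\ell^\delta,\qquad a'\geq\delta/\ell^2.
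\end{equation}
The first bound follows by implicit differentiation and the second from convexity. For the third, the numbers $p=\gamma'(\xi+\ell)-a$ and $q=a-\gamma'(\xi-\ell)$ are at least $\delta/\ell$, and $2\ell a'=p(1+\ell')+q(1-\ell')$.

Choose points $\xi_j$, $j\in\Z$, with $\xi_{j+1}=\xi_j+\ell(\xi_j)/4$, and put
\begin{gather*}
\ell_j=\ell(\xi_j),\qquad w_j=1/\ell_j,\qquad a_j=a(\xi_j),\\
I_j=[\xi_j-\ell_j/2,\xi_j+\ell_j/2],\qquad L_j(\xi)=\gamma(\xi_j)+a_j(\xi-\xi_j).
\end{gather*}
We add a superscript $\delta$ when it is needed. By \eqref{ell}, $\ell\approx\ell_j$ on $I_j$, the intervals $I_j$ have bounded overlap, and $a_{j+1}-a_j\geq\delta w_j/8$. Moreover,
\begin{equation}\label{sep}
\text{an interval of length $O(r)$ contains $O(1)$ points $\xi_j$ with $\ell_j\gtrsim r$.}
\end{equation}
The convex function $\gamma-L_j$ vanishes at $\xi_j$ and equals $\delta$ at $\xi_j\pm\ell_j$. Hence
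\begin{equation}\label{flat}
|\gamma-L_j|\leq\delta\ \text{ if }|\xi-\xi_j|\leq\ell_j,\qquad \gamma-L_j\geq\delta|\xi-\xi_j|/\ell_j\ \text{ otherwise.}
\end{equation}

Let $(b_j)$ be a smooth partition of unity on $\R$, with $b_j$ supported in $\{|\xi-\xi_j|\leq\ell_j/3\}$ and $|b_j^{(k)}|\leq C_k\ell_j^{-k}$. Fix a real $\kappa\in C_c^\infty(-4,4)$ equal to $1$ on $[-1,3]$, and set
$$m_j(\xi,\tau)=b_j(\xi)\,\kappa\big((\tau-L_j(\xi))/\delta\big).$$
Then $\sum_jm_j=1$ on $\{0\leq\tau-\gamma(\xi)\leq\delta\}$, and $|\tau-\gamma(\xi)|\leq5\delta$ on $\supp m_j$. The kernel of the multiplier $m_j(D)$ satisfies
\begin{equation}\label{kernel}
|\check m_j(x,t)|\lesssim\delta\ell_j\jb{\delta t}^{-10}\jb{\ell_j(x+a_jt)}^{-10}.
\end{equation}
Let $\mu=\mu_\delta$ be the measure on $\Z\times\R$ which equals $w_j\,dx$ on $\{j\}\times\R$, and define
$$G_\delta^tf(j,x)=w_j^{-1/2}|m_j(D)f(x,t)|.$$

This setting is invariant under dilations of either variable. A dilation of $t$ reduces to $\delta=1$. Replacing $f(x,t)$ by $f(\sigma x,t)$ and $\gamma(\xi)$ by $\gamma(\xi/\sigma)$ multiplies $\ell_j$ by $\sigma$, the values of $G^t_\delta f$ by $\sigma^{1/2}$, and $\mu$ by $\sigma^{-2}$.

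\subsection{Wave packets with varying phases}
In this subsection $\delta=1$. Let $A=\bigcup_j\{j\}\times A_j$ be a finite union with $0<\mu(A)=s<\infty$, and write $\mu_j=w_j|A_j|$. Given functions $|c_j|\leq\chi_{A_j}$, define
\begin{gather*}
\hat h_j(\xi,\tau)=w_j^{1/2}m_j(\xi,\tau)\hat c_j(\xi),\\
\omega_j(x,t)=\int_{A_j}\ell_j\jb{\ell_j(x+a_jt-y)}^{-10}dy,\qquad W_j=\jb{t}^{-10}w_j\omega_j.
\end{gather*}
Plancherel's theorem gives $\|\sum h_j\|_2^2\lesssim s$. By \eqref{kernel},
\begin{equation}\label{size}
|h_j|\lesssim\jb{t}^{-10}w_j^{1/2}\omega_j,\qquad\omega_j\lesssim\min(1,\mu_jw_j^{-2}).
\end{equation}

We also need a coarser partition. Divide $\R$ into consecutive intervals $T_n$, on each of which the largest vertical distance between $\gamma$ and its chord is $1$. Let $n(\xi)$ be the index of the interval containing $\xi$. We have
\begin{equation}\label{breg}
\Gamma(\xi,\eta):=\gamma(\eta)-\gamma(\xi)-\gamma'(\xi)(\eta-\xi)\geq|n(\xi)-n(\eta)|-1,
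\end{equation}
because each $T_n$ lying between $\xi$ and $\eta$ contributes at least $1$ to $\int_\xi^\eta(\gamma'-\gamma'(\xi))$. Taking for $\xi$ the minimum point of $\gamma-L_j$, we see that
\begin{equation}\label{cap}
\text{the interval $\{\gamma-L_j\leq9\}\supset I_j$ meets $O(1)$ of the $T_n$.}
\end{equation}
If $\xi_j\in T_n$, then $\ell_j\geq\dist(\xi_j,\partial T_n)$. Therefore, by \eqref{sep},
\begin{equation}\label{lac}
\text{for each $n$ and $k$ there are $O(1)$ points $\xi_j\in T_n$ with $w_j\approx2^k$.}
\end{equation}

\begin{lm}\label{L4}
If $0\leq\alpha_j\leq1$ and $\alpha=\sum\alpha_j\mu_j$, then
$$\Big\|\sum\alpha_jW_j\Big\|_2\lesssim\alpha^{3/4},\qquad\Big\|\sum\alpha_jh_j\Big\|_4\lesssim\alpha^{3/8}.$$
\end{lm}
\begin{proof}
Let $w=w_j+w_k$. Integrating first in $x$ and then in $t$, we get
\begin{align*}
\int_{\R^2}\jb{t}^{-20}\omega_j\omega_k&\lesssim\int_{A_j}\int_{A_k}\int_\R\frac{\jb{t}^{-20}}{w}\Big\langle\frac{y-y'-(a_j-a_k)t}{w}\Big\rangle^{-10}dt\,dy'dy\\
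&\lesssim\int_{A_j}\int_{A_k}\frac{dy'\,dy}{w+|a_j-a_k|+|y-y'|}.
\end{align*}
The sets $[a_j,a_j+w_j/8)\times A_j$ are disjoint. Let $P$ be equal to $\alpha_j$ on the $j$-th of them and to zero elsewhere. Since $0\leq P\leq1$ and $\int P=\alpha/8$,
$$\Big\|\sum\alpha_jW_j\Big\|_2^2\lesssim\int_{\R^2}\int_{\R^2}\frac{P(p)P(p')}{|p-p'|}\,dp\,dp'\lesssim\alpha^{3/2}.$$

Next let $h^n=\sum_{\xi_j\in T_n}\alpha_jh_j$. By \eqref{cap}, its spectrum lies in
$$\{|n(\xi)-n|\lesssim1,\ |\tau-\gamma(\xi)|\leq5\}.$$
Suppose that four points $\zeta_i=(\eta_i,\tau_i)$ from such sets satisfy $\zeta_1+\zeta_2=\zeta_3+\zeta_4$. We may label them so that $\eta_1\leq\eta_3\leq\eta_4\leq\eta_2$, and then
$$\Gamma(\eta_3,\eta_1)+\Gamma(\eta_4,\eta_2)\leq\gamma(\eta_1)+\gamma(\eta_2)-\gamma(\eta_3)-\gamma(\eta_4)\leq20.$$
By \eqref{breg}, the spectra of the products $h^nh^{n'}$ have bounded overlap, and so $\|\sum h^n\|_4^4\lesssim\|\sum|h^n|^2\|_2^2$. Finally, \eqref{size} and \eqref{lac} give
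$$|h^n|^2\lesssim\jb{t}^{-20}\sum_{\xi_j\in T_n}\alpha_jw_j^{1/2}\omega_j\sum_{\xi_i\in T_n,\ w_i\leq w_j}w_i^{1/2}\lesssim\sum_{\xi_j\in T_n}\alpha_jW_j.$$
Thus the second estimate follows from the first.
\end{proof}

For a real function $u\in L^2(\R^2)$, define real functions $X_j$ by
$$\widehat{X_j}(\xi,\tau)=i\sgn(\tau-a_j\xi)\,\hat u(\xi,\tau).$$

\begin{lm}\label{sewing}
Suppose that $\int|u|^2+\int|u|^{34}\lesssim s^{1/2}$, $|g|\leq1$ and $\int|g|^2\leq s^{1/2}$. Then
$$\Big|\Big\langle g,\sum_je^{-iX_j}h_j\Big\rangle\Big|\lesssim s^{3/4},\qquad\sum_j\int_{\R^2}(|u|+|X_j|)W_j\lesssim s^{3/4}\|u\|_2.$$
\end{lm}
\begin{proof}
After a dilation of $x$ we may assume that $s=1$. Discard the indices with $\mu_j=0$, and divide $[0,1)$ into consecutive half-open intervals $U_j$ of length $\mu_j$, in increasing order of $j$. Let $j(r)=j$ for $r\in U_j$, let $j(1)$ be the last index, and put $X(r)=X_{j(r)}$.

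Let $\mathcal D_k$ be the family of dyadic intervals $Q=[r_Q,r'_Q)\subset[0,1)$ of length $2^{-k}$, with left and right halves $Q_-$ and $Q_+$. Define
\begin{gather*}
h_Q=\int_Q\frac{h_{j(r)}}{\mu_{j(r)}}\,dr,\qquad W_Q=\int_Q\frac{W_{j(r)}}{\mu_{j(r)}}\,dr,\\
D_Q=X(r_Q')-X(r_Q),\qquad Y_Q=\int_Q\big(X(r)-X(r_Q)\big)\frac{h_{j(r)}}{\mu_{j(r)}}\,dr.
\end{gather*}
By Lemma \ref{L4},
\begin{equation}\label{hQ}
\sum_{Q\in\mathcal D_k}\big(\|W_Q\|_2^2+\|h_Q\|_4^4\big)\lesssim2^{-k/2}.
\end{equation}
The spectrum of $D_Q$ lies in the double sector formed by the lines with slope in $[a_{j(r_Q)},a_{j(r'_Q)}]$. For $Q\in\mathcal D_k$ these sectors have disjoint interiors. Also $\|D_Q\|_{34}\lesssim1$ by M.~Riesz's theorem. Plancherel's theorem and H\"older's inequality therefore give
\begin{equation}\label{DQ}
\sum_{Q\in\mathcal D_k}\|D_Q\|_2^2\lesssim\|u\|_2^2,\qquad\sum_{Q\in\mathcal D_k}\|D_Q\|_p^p\lesssim2^{k/16},\quad2\leq p\leq4.
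\end{equation}
The same bounds hold for $D_Q^+$ and $D_Q^-$, the parts of $D_Q$ with spectrum in $\{\xi\geq0\}$ and $\{\xi\leq0\}$.

For almost every $r\in Q$, summing over dyadic intervals $R$, we have
\begin{equation}\label{tele}
X(r)-X(r_Q)=\sum_{R\subset Q}\chi_{R_+}(r)D_{R_-}=D_Q-\sum_{R\subset Q}\chi_{R_-}(r)D_{R_+}.
\end{equation}
Hence the second sum in the lemma is at most
$$\int(|u|+|X(0)|)W_{[0,1)}+\sum_R\int|D_{R_-}|W_{R_+}\lesssim\|u\|_2\sum_{k\geq0}2^{-k/4},$$
as required.

For the first estimate, we claim that
\begin{equation}\label{YQ}
\Big(\sum_{Q\in\mathcal D_k}\|Y_Q\|_2^2\Big)^{1/2}\lesssim2^{-k/10}.
\end{equation}
Use the first formula of \eqref{tele} for the frequencies $\xi\geq0$ and the second for $\xi\leq0$. This gives
\begin{equation}\label{Ysplit}
Y_Q=D_Q^-h_Q+\sum_{R\subset Q}D^+_{R_-}h_{R_+}-\sum_{R\subset Q}D^-_{R_+}h_{R_-}.
\end{equation}
The purpose of this choice is that, in both sums, multiplication moves the spectrum away from $\mathcal E$. The term $D_Q^-h_Q$ satisfies \eqref{YQ}, by \eqref{hQ} and \eqref{DQ}. For the first sum it is enough to prove that, for $m\geq k$,
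\begin{equation}\label{level}
\sum_{Q\in\mathcal D_k}\Big\|\sum_{R\in\mathcal D_m,\ R\subset Q}D^+_{R_-}h_{R_+}\Big\|_2^2\lesssim2^{-m/5}.
\end{equation}
The second sum is handled in the same way, with left and right interchanged.

We keep only those $R\in\mathcal D_m$ for which $j(r_R)<j(r'_{R_-})$, since the other terms vanish. Call $[n(\xi_{j(r_R)}),n(\xi_{j(r'_R)})]$ the range of $R$. Different ranges have disjoint interiors. If the range of $R$ is not a point, we call $R$ long and let it form a block on its own. For each $n$, the intervals with range $\{n\}$ form one further block $\mathcal B_n$.

Let $(\xi,\tau)$ lie in the spectra of the terms corresponding to $R^1$ and $R^2$, with $R^1$ to the left of $R^2$. For $i=1,2$ we can write
$$(\xi,\tau)=(\eta_i,\tau_i)+\rho_i(1,p_i),\qquad(\eta_i,\tau_i)\in\supp m_{j_i},\quad\rho_i\geq0,$$
where $U_{j_i}$ meets $R^i_+$ and $p_1\leq a_{j_1}\leq p_2$. Consequently
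$$\gamma(\eta_2)-5-L_{j_1}(\eta_2)\leq\tau_2-L_{j_1}(\eta_2)\leq\tau-L_{j_1}(\xi)\leq\tau_1-L_{j_1}(\eta_1)\leq4,$$
and \eqref{cap} shows that $|n(\xi_{j_1})-n(\xi_{j_2})|\lesssim1$. Thus each frequency lies in the spectra of terms from only $O(1)$ blocks, and the blocks may be estimated separately in \eqref{level}.

By \eqref{hQ} and \eqref{DQ}, the long intervals contribute at most a constant times
$$\sum_{R\in\mathcal D_m}\|D^+_{R_-}\|_4^2\|h_{R_+}\|_4^2\lesssim2^{m/32-m/4}\leq2^{-m/5}.$$
If $R$ was kept and $U_j$ meets $R_+$, then the left endpoint of $U_j$ lies in $R$. So each $j$ occurs for at most one $R$, and \eqref{size} and \eqref{lac} give
$$\sum_{R\in\mathcal B_n}\|h_{R_+}\|_\infty\lesssim\sum_{\xi_j\in T_n}w_j^{1/2}\min(1,2^{-m}w_j^{-2})\lesssim2^{-m/4}.$$
By the Cauchy--Schwarz inequality, the blocks $\mathcal B_n$ together contribute at most a constant times $2^{-m/2}\sum_R\|D_{R_-}^+\|_2^2\lesssim2^{-m/2}$. This proves \eqref{level} and \eqref{YQ}.

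Now consider the compensated Riemann sums
$$S_k=\sum_{Q\in\mathcal D_k}e^{-iX(r_Q)}(h_Q-iY_Q).$$
Since $j(r)$ has finitely many jumps, $S_k\to\sum e^{-iX_j}h_j$ in $L^2$. Also $\|S_0\|_2\lesssim1$. From $Y_Q=Y_{Q_-}+Y_{Q_+}+D_{Q_-}h_{Q_+}$ we get
$$S_{k+1}-S_k=\sum_{Q\in\mathcal D_k}e^{-iX(r_Q)}\Big[(e^{-iD_{Q_-}}-1+iD_{Q_-})h_{Q_+}-i(e^{-iD_{Q_-}}-1)Y_{Q_+}\Big].$$
Therefore, by \eqref{hQ}, \eqref{DQ}, \eqref{YQ} and H\"older's inequality,
\begin{align*}
\|S_{k+1}-S_k\|_1&\leq\sum_{Q\in\mathcal D_k}\Big(\|D_{Q_-}\|_{8/3}^2\|h_{Q_+}\|_4+\|D_{Q_-}\|_2\|Y_{Q_+}\|_2\Big)\\
&\lesssim2^{3k/64-k/8}+2^{-k/10}.
\end{align*}
This is summable in $k$. As $\|g\|_2\leq1$ and $\|g\|_\infty\leq1$, the lemma follows.
\end{proof}

\subsection{The estimate for one layer}
Put
$$\Phi(y)=\min(y^{4/3},y^{4/5}),\qquad\beta(s)=\max(s^{1/8},s^{3/8}).$$
For $0<c\leq1$ we have $c^{4/3}\Phi(y)\leq\Phi(cy)\leq c^{4/5}\Phi(y)$. Call $f$ admissible if $\jb{|z|}^{10}f$ is bounded and the spectrum of $f$ lies in $\mathcal E\cap\{|\xi|\leq R\}$ for some $R$.

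\begin{prop}\label{layer}
If $f$ is admissible, $\lambda,\sigma>0$ and $\delta\int_{\R^2}\Phi(|f|/\lambda)\leq\sigma$, then for every $t$,
$$\mu_\delta\{G_\delta^tf>C\lambda\sigma^{-1/2}\}\leq\sigma^2.$$
\end{prop}
\begin{proof}
By homogeneity and dilation we may take $\lambda=\sigma=1$. It then suffices to bound
$$N(f,\delta)=\sup_t\sup_{0<\mu_\delta(A)<\infty}\frac1{\beta(\mu_\delta(A))}\int_AG^t_\delta f\,d\mu_\delta.$$
We will show that
\begin{equation}\label{rec}
N(f,\delta)\leq C+\tfrac1{20}N(f,8\delta)\qquad\text{whenever }\ \delta\int\Phi(|f|)\leq1.
\end{equation}
Since $8^{5/4}<14$, we can apply this to $14^{-n}f$ and $8^n\delta$, obtaining
$$N(f,8^n\delta)\leq C\,14^n+\tfrac1{20}N(f,8^{n+1}\delta).$$
For fixed $f$ and $\gamma$, the sequence $N(f,8^n\delta)$ is bounded. Indeed, the number of indices with $m_j(D)f\neq0$ is bounded in $n$, and so are the corresponding $w_j$ and $\sup_t\|m_j(D)f(\cdot,t)\|_{4/3}$. As $\beta(s)\geq s^{1/4}$, H\"older's inequality gives the assertion. Iteration now yields $N(f,\delta)\lesssim1$.

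To prove \eqref{rec}, we may assume that $\delta=1$ and $t=0$, and that $A$ involves finitely many $j$. Let $s=\mu(A)$. For a suitable choice of the $c_j$,
$$\int_AG^0_1f\,d\mu=\sum_j\langle f,h_j\rangle.$$
Let $K\geq1$ be a large constant and put $\lambda_0=Ks^{-3/4}\beta(s)$, so that
$$\int\Phi(|f|/\lambda_0)\leq K^{-4/5}s^{1/2}.$$
The functions $u=\log^+(|f|/\lambda_0)$ and $g=fe^{-u}/\lambda_0$ satisfy the hypotheses of Lemma \ref{sewing}, and $\|u\|_2\lesssim K^{-2/5}s^{1/4}$. With $O_j=e^{-u-iX_j}$, the lemma gives
\begin{equation}\label{main}
\Big|\sum_j\langle f,O_jh_j\rangle\Big|\lesssim\lambda_0s^{3/4}=K\beta(s).
\end{equation}
Let $\tilde\omega_j=\omega_j|O_j-1|\lesssim1$ and $s(t)=\sum_jw_j\int\tilde\omega_j(x,t)\,dx$. Since $|O_j-1|\leq u+|X_j|$, the lemma also gives
\begin{equation}\label{small}
\int\jb{t}^{-10}s(t)\,dt\lesssim K^{-2/5}s.
\end{equation}

It remains to estimate $\sum\langle f,(O_j-1)h_j\rangle$. On almost every line with direction $(-a_j,1)$, the function $u+iX_j$ belongs to the Hardy space $H^2$ of the lower half-plane and has nonnegative real part. So $O_j-1$ belongs to the same Hardy space, and its spectrum lies in $\{\tau\leq a_j\xi\}$. Hence $(O_j-1)h_j$ has spectrum in $\{\tau\leq L_j(\xi)+4\}$. On the part of this half-plane inside $\mathcal E$ we have
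$$\xi\in J_j:=\{\gamma-L_j\leq4\},\qquad0\leq\tau-\gamma(\xi)\leq5.$$
In the $j$-th term we may therefore replace $f$ by $\sum_{i\sim j}m_i^8(D)f$, where $i\sim j$ means that $I_i^8$ meets $J_j$. By \eqref{size},
\begin{equation}\label{err}
\Big|\sum_j\langle f,(O_j-1)h_j\rangle\Big|\lesssim\int\jb{t}^{-10}\sum_{i\sim j}\Big(\frac{\ell_i^8}{\ell_j}\Big)^{1/2}w_i^8\int G_8^tf(i,x)\,\tilde\omega_j(x,t)\,dx\,dt.
\end{equation}

For $\eta\in J_j$, \eqref{ell} and \eqref{flat} give $|\eta-\xi_j|\leq4\ell_j$ and
$$\dist(\eta,\partial J_j)\leq\ell^8(\eta)\leq40\ell_j.$$
Sort the pairs $i\sim j$ according to $\ell_j/\ell_i^8\approx2^k$, $k\geq0$. By these bounds and \eqref{sep}, for fixed $k$ each $i$ and each $j$ occurs in $O(1)$ pairs. The function $(i,x)\mapsto\sum_j\tilde\omega_j(x,t)$, summed over these pairs, is thus bounded, and its $\mu_8$-integral is $O(2^ks(t))$. As $\mu_8$ has no atoms, the Hardy--Littlewood rearrangement inequality bounds the sum in \eqref{err} by a constant times
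$$N(f,8)\sum_{k\geq0}2^{-k/2}\beta(2^ks(t))\lesssim N(f,8)\,\beta(s)\,\beta(s(t)/s).$$
By \eqref{small} and Jensen's inequality, \eqref{err} is at most $CK^{-1/20}N(f,8)\beta(s)$. Together with \eqref{main}, this gives \eqref{rec} when $K$ is large enough.
\end{proof}

\subsection{Summation over the layers}
Fix a Schwartz function $\theta$ on $\R$ with $\theta(0)=1$ and spectrum in $[0,1]$. Set
$$\tilde m_j^\delta(\xi,\tau)=\int m_j^\delta(\xi,\tau+\delta r)\hat\theta(r)\,dr,\qquad f_j^\delta=\tilde m^\delta_j(D)f.$$
The kernels of these multipliers are bounded in $L^1$. On $\mathcal E$, the sum $\Pi_\delta=\sum_j\tilde m_j^\delta$ equals $1$ where $\tau-\gamma(\xi)\leq\delta$ and vanishes where $\tau-\gamma(\xi)>5\delta$.

Let $\delta$ run through the numbers $8^{-n}/16$, $n\geq0$. On the set of triples $(\delta,j,z)$, let $\nu$ be the measure that equals $\delta\ell_j^\delta\,dz$ for fixed $\delta$ and $j$, and define
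$$\mathcal Cf(\delta,j,z)=(\delta\ell^\delta_j)^{-1}f_j^\delta(z).$$

\begin{prop}\label{besov}
If $\hat f\in C_c^\infty(\R^2)$ is supported in $\mathcal E$, then $\|\mathcal Cf\|_{L^{4/3}(\nu)}\lesssim\|f\|_1$.
\end{prop}
\begin{proof}
Assume $f\neq0$. Let $M$ be the Hardy--Littlewood maximal operator on $\R$, and put
$$e_\lambda(t)=\int\Phi(|f(x,t)|/\lambda)\,dx,\quad M_\lambda=(Me_\lambda^{1/2})^2,\quad\sigma_{\lambda,\delta}(t_0)=\inf_{|t-t_0|\leq1/\delta}M_\lambda(t).$$
We first show that, with $\sigma=\sigma_{\lambda,\delta}(t_0)$,
\begin{equation}\label{weak}
\mu_\delta\{(j,x):\ \ell_j^{1/2}|f_j^\delta(x,t_0)|>C\lambda\sigma^{-1/2}\}\leq\sigma^2.
\end{equation}
We may take $\delta=1$ and $t_0=0$. Fix a real Schwartz function $k$ with $\hat k=1$ on $[-6,6]$, and let
$$v=\tfrac52\log\big(1+(e_\lambda/\sigma)^{1/2}\big).$$
The definition of $\sigma$ gives $|k|*(e_\lambda/\sigma)^{1/2}\lesssim\jb{t}$. By Jensen's inequality, $e^{|k*v|}\lesssim\jb{t}^C$.

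Let $V$ be the function in $H^2$ of the upper half-plane with real part $v-k*v$. Its spectrum lies in $[6,\infty)$. The same holds for $e^{-V}-1$, which is the product of $V$ and a bounded analytic function. Therefore $F(x,t)=\theta(t)e^{-V(t)}f(x,t)$ is admissible, and
$$m_j(D)F(x,0)=m_j(D)(\theta f)(x,0)=f_j^1(x,0).$$
Since $|\theta e^{-V}|\lesssim\jb{t}^{-5/2}e^{-v}$, we have
$$\int_{\R^2}\Phi(|F|/\lambda)\lesssim\int\jb{t}^{-2}e^{-4v/5}e_\lambda\,dt\lesssim\sigma.$$
Now \eqref{weak} follows from Proposition \ref{layer}, applied with a constant multiple of $\lambda$.

When $\lambda$ is doubled, the threshold $\lambda\sigma_{\lambda,\delta}(t)^{-1/2}$ is multiplied by a number in $[2,4]$. Hence, with $\lambda$ and $y$ running through the integer powers of $2$,
\begin{equation}\label{atoms}
|\mathcal Cf|\lesssim\sum_{\lambda,y,\delta}P_{\lambda,y,\delta},\qquad P_{\lambda,y,\delta}=\lambda y^{-1/2}\delta^{-1}(\ell_j^\delta)^{-3/2}\chi_{Z_{\lambda,y,\delta}}.
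\end{equation}
Here $Z_{\lambda,y,\delta}$ is the set of $(\delta,j,x,t_0)$ such that $y\leq\sigma_{\lambda,\delta}(t_0)<2y$ and $(j,x)$ belongs to the set in \eqref{weak}.

Let $E_{\lambda,y}=\{M_\lambda\geq y\}$. On $Z_{\lambda,y,\delta}$ we have $[t_0-1/\delta,t_0+1/\delta]\subset E_{\lambda,y}$, so this set is empty unless $\delta|E_{\lambda,y}|\geq2$. Since $d\nu=\delta\ell_j^2\,d\mu_\delta\,dt$, inequality \eqref{weak} gives
$$\|P_{\lambda,y,\delta}\|_{L^{4/3}(\nu)}\lesssim\lambda y\,\delta^{-1/4}|E_{\lambda,y}|^{3/4}.$$
Summing over $\delta$, then $y$, then $\lambda$, and using the maximal theorem in $L^2$, we conclude that
\begin{equation}\label{atomsum}
\sum_{\lambda,y,\delta}\|P_{\lambda,y,\delta}\|_{L^{4/3}(\nu)}\lesssim\sum_{\lambda,y}\lambda y|E_{\lambda,y}|\lesssim\sum_\lambda\lambda\int_{\R^2}\Phi(|f|/\lambda)\lesssim\|f\|_1.\qedhere
\end{equation}
\end{proof}

\subsection{Conclusion of the proof}\label{concl}
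Let $\hat f\in C_c^\infty(2\Omega)$. We must show that
$$|\Lambda(f)|\lesssim\|\Ha_\phi\|_{S^4}\|f\|_1.$$
Passing to a convex subset of $\Omega$ does not increase the Schatten norm. So we may assume that $\Omega$ is bounded and has smooth boundary of positive curvature. By affine invariance and John's theorem, we may also assume that $B(0,1)\subset2\Omega\subset B(0,2)$. Using a fixed smooth partition of unity, we reduce to the case where the spectrum of $f$ lies in a disc of radius $10^{-3}$.

For a function $g$, write $g_z=g(\cdot-z)$. For an operator $T$ on $\PW(\Omega)$, write $B_T(g)=\int\widehat{Tg}\,\hat g$, so that $B_{\Ha_\phi}(g)=\Lambda(g^2)$. If $\hat g\in C_c^\infty(\Omega)$ and $F$ is a Schwartz function, then
\begin{equation}\label{synth}
\Lambda(F*g^2)=\int F(z)B_{\Ha_\phi}(g_z)\,dz.
\end{equation}
Suppose first that the double of our disc lies in $2\Omega$. Choose a bump $\hat g$ with $\hat g*\hat g\approx1$ on a neighbourhood of the disc. Then $f=F*g^2$ with $\|F\|_1\lesssim\|f\|_1$, and so $|\Lambda(f)|\lesssim\|\Ha_\phi\|\|f\|_1$.

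Otherwise the spectrum is within $3\cdot10^{-3}$ of a boundary point of $2\Omega$, which we rotate to the negative $\tau$-axis. Over $[-1/4,1/4]$, the lower boundary of $2\Omega$ is the graph of a convex $8$-Lipschitz function $\gamma$ with values in $[-2,-1/2]$. Furthermore,
\begin{equation}\label{chart}
\{|\xi|\leq1/4,\ 0<\tau-\gamma(\xi)\leq1/2\}\subset2\Omega,
\end{equation}
and the spectrum of $f$ lies in $\{|\xi|\leq1/8,\ 0<\tau-\gamma(\xi)\leq1/16\}$. Extend $\gamma$ to $\R$ so that $\gamma''$ is continuous and lies between two positive constants, and so that $\gamma(\pm5/16)\geq8$.

We only need the indices $j$ for which $I_j^\delta$ meets $[-1/8,1/8]$. For these, $I_j^\delta\subset[-1/4,1/4]$. Indeed, suppose for example that $I_j^\delta\supset[1/8,1/4]$. Then \eqref{flat} gives $|L_j|\leq3$ on $[1/8,1/4]$ and $\gamma(5/16)\leq L_j(5/16)+1\leq7$, a contradiction.

The properties of $\Pi_\delta$ give the finite decomposition
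$$f=\sum_\delta(\Pi_\delta-\Pi_{\delta/8})(D)f=\sum_{\delta,j}(1-\Pi_{\delta/8})(D)f_j^\delta.$$
The term with index $(\delta,j)$ has spectrum in
$$\Theta=\{\xi\in\supp b_j,\ \delta/8\leq\tau-\gamma(\xi)\leq5\delta\}.$$
In the affine coordinates $\big((\xi-\xi_j)/\ell_j,(\tau-L_j(\xi))/\delta\big)$, the graph of $\gamma$ over $I_j$ is $4$-Lipschitz, by \eqref{flat}. In these coordinates we can cover $\Theta$ by $O(1)$ discs of a small fixed radius, whose doubles lie in
$$\Theta^*=\{\xi\in I_j,\ \delta/16\leq\tau-\gamma(\xi)\leq6\delta\}.$$
By \eqref{chart} we have $\Theta^*\subset2\Omega$, and the sets $\Theta^*$ have bounded overlap as $(\delta,j)$ varies.

Take smooth bumps $\chi_i$ subordinate to these discs with $\sum_i\chi_i=1$ on $\Theta$. For each $i$ take $g=g^{\delta,j,i}$ with $\|g\|_2=1$, such that $\hat g$ is a bump of height $O((\delta\ell_j)^{-1/2})$ supported in $\frac12\Theta^*$, and $\hat g*\hat g\approx1$ on $\supp\chi_i$. Only $O(1)$ terms of $\Pi_{\delta/8}$ are nonzero on $\supp\chi_i$. Hence the multipliers
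$$\rho^{\delta,j,i}=\frac{\chi_i(1-\Pi_{\delta/8})}{\hat g*\hat g}$$
have kernels that are bounded in $L^1$. By \eqref{synth},
\begin{equation}\label{pair}
\Lambda(f)=\sum_{i}\int\big(\rho^{\delta,j,i}(D)\,\mathcal Cf(\delta,j,\cdot)\big)(z)\;B_{\Ha_\phi}(g_z^{\delta,j,i})\,d\nu(\delta,j,z),
\end{equation}
where $i$ takes $O(1)$ values.

By Young's inequality and Proposition \ref{besov}, the first factor has $L^{4/3}(\nu)$ norm $O(\|f\|_1)$. For the second, Plancherel's theorem and the bounded overlap give
$$\int|\langle h,g_z^{\delta,j,i}\rangle|^2\,d\nu\lesssim\|h\|_2^2,\qquad h\in\PW(\Omega).$$
Thus the linear map $T\mapsto B_T(g_z^{\delta,j,i})$ is bounded from $S^1$ to $L^1(\nu)$. It is also bounded from the space of all bounded operators to $L^\infty(\nu)$. By interpolation it maps $S^4$ to $L^4(\nu)$, and H\"older's inequality in \eqref{pair} completes the proof.\qed

\section{Proof of Theorem \ref{thm2}}
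We repeat the argument of Section \ref{concl} for $\Omega$ itself, and now allow constants to depend on $\Omega$. There are finitely many functions $\gamma$, and each has $\gamma''\approx1$. Hence $\ell_j^\delta\approx\delta^{1/2}$ for all $j$.

Each function $P_{\lambda,y,\delta}$ in \eqref{atoms} is therefore comparable to a multiple of a characteristic function. Its norms in $L^{4/3}(\nu)$ and in the normable Lorentz space $L^{4/3,1}(\nu)$ are then comparable. So \eqref{atomsum} gives the stronger estimate
$$\|\mathcal Cf\|_{L^{4/3,1}(\nu)}\lesssim\|f\|_1.$$
By real interpolation, the multipliers $\rho^{\delta,j,i}$ act boundedly on $L^{4/3,1}(\nu)$, and $T\mapsto B_T(g_z^{\delta,j,i})$ maps $S^{4,\infty}$ to $L^{4,\infty}(\nu)$. H\"older's inequality for Lorentz spaces, applied in \eqref{pair}, gives $|\Lambda(f)|\lesssim\|\Ha_\phi\|_{S^{4,\infty}}\|f\|_1$.\qed

\section{Proof of Theorem \ref{thm3}}
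Sufficiency follows from Theorems \ref{thm1} and \ref{thm2}. For necessity we use sums of small bumps near the boundary, as in \cite{BrP2,Ba1}.

Suppose that $\Omega$ is bounded and that Nehari's theorem holds in $\mathcal J$ for $\Omega$. Constants may depend on $\Omega$ and $\mathcal J$. By \eqref{synth} and a partition of unity, each $\Lambda(f)$ depends continuously on $\Ha_\phi$ in operator norm. So the Hankel operators form a closed subspace of $\mathcal J$, and the closed graph theorem gives
\begin{equation}\label{cg}
|\Lambda(f)|\lesssim\|\Ha_\phi\|_{\mathcal J}\|f\|_1.
\end{equation}

Take finitely many points $x_j\in\partial\Omega$ and a small $\delta>0$. Choose $v_j=2x_j+O(\delta)$ with $B(v_j,2\delta)\subset2\Omega$. Assume that the sets
$$C_j=\Omega\cap(B(v_j,\delta)-\Omega)$$
are disjoint, and that $C_j$ is covered by $O(n_j)$ squares of side $\delta$, where $n_j$ is a positive integer. Given numbers $c_j\geq0$, let $\tilde c$ be the sequence in which $c_j$ is repeated $n_j$ times. We claim that
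\begin{equation}\label{nec}
\Big(\sum c_j^2\Big)^{1/2}\lesssim\|\tilde c\|_{\mathcal J}.
\end{equation}

To see this, fix $b\neq0$ with $0\leq\hat b\in C_c^\infty(B(0,1/2))$, and let
$$\phi(z)=f(z)=b(\delta z)^2\sum_jc_je^{2\pi iv_j\cdot z}.$$
The discs $B(v_j,\delta)$ are disjoint. Thus $\Lambda(f)\approx\delta^{-2}\sum c_j^2$, while the Cauchy--Schwarz inequality gives $\|f\|_1\lesssim\delta^{-2}(\sum c_j^2)^{1/2}$.

On the Fourier side, $\Ha_\phi$ is an orthogonal sum of operators $c_jH_j$ acting on $L^2(C_j)$, with $\|H_j\|\lesssim1$. If one variable is restricted to a square of side $\delta$, the kernel of $H_j$ becomes a restriction of a smooth bump of height $O(\delta^{-2})$ at scale $\delta$, which has trace norm $O(1)$. Hence $\|H_j\|_{S^1}\lesssim n_j$. Splitting each $c_j$ at the height of the $k$-th largest term $\tilde c^*_k$ of $\tilde c$, we find that
$$\sum_{i\leq k}s_i(\Ha_\phi)\lesssim\sum_{i\leq k}\tilde c_i^*,\qquad k\geq1.$$
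Symmetric norming functions respect such majorization \cite{GK}. So $\|\Ha_\phi\|_{\mathcal J}\lesssim\|\tilde c\|_{\mathcal J}$, and \eqref{nec} follows from \eqref{cg}.

For (b), take $N$ equally spaced points $x_j$, and let $\delta$ be a small multiple of $N^{-2}$. The set $C_j$ lies within $O(\delta)$ of the tangent at $x_j$, and hence within $O(\delta^{1/2})$ of $x_j$. These sets are therefore disjoint, and we may take $n_j=N$. With $c_j=1$, inequality \eqref{nec} says that the sequence consisting of $N^2$ ones has $\mathcal J$-norm at least a constant times $N^{1/2}$. Consequently $k^{1/4}s_k(T)\lesssim\|T\|_{\mathcal J}$, that is, $\mathcal J\subset S^{4,\infty}$.

For (a), suppose that $T\in\mathcal J\setminus S^4$, and put $t_k=s_{4^k}(T)$. Then $\sum(2^kt_k^2)^2=\infty$. So there is a sequence $(y_k)\in\ell^2$ with $0<y_k\leq1$ and $\sum y_k2^kt_k^2=\infty$. The integers $N_k=\lceil2^ky_k\rceil$ satisfy
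$$\sum_kN_k^24^{-k}<\infty,\qquad\sum_kN_kt_k^2=\infty.$$
By the first condition, for small $\epsilon>0$ there is a bounded convex set $\Omega$ which has, for every $k$, at least $N_k$ corners of exterior angle $\epsilon N_k4^{-k}$, all of them distinct. For example, take the interior of the convex hull of a polygonal arc with these turning angles and summable side lengths.

Let the $x_j$ be the corners belonging to the indices $k\leq K$. At a corner of exterior angle $\alpha$, the set $C_j$ lies in the intersection of two strips of width $O(\delta)$ that meet at angle $\alpha$. The sets $C_j$ are thus disjoint for small $\delta$. At the corners with index $k$ we may take $n_j=\lceil4^k/N_k\rceil$, and we choose $c_j=t_k$ there. The value $t_k$ then contributes at most $2\cdot4^k$ terms to $\tilde c$, so $\|\tilde c\|_{\mathcal J}\lesssim\|T\|_{\mathcal J}$. If Nehari's theorem held in $\mathcal J$ for $\Omega$, inequality \eqref{nec} would give
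$$\sum_{k\leq K}N_kt_k^2\lesssim\|T\|_{\mathcal J}^2$$
for every $K$, which is false.\qed

\begin{thebibliography}{99}

\bibitem{Ba1} K. Bampouras, \emph{Nehari's theorem and Hardy's inequality for Paley--Wiener spaces}, arXiv:2504.05986.

\bibitem{Ba2} K. Bampouras, \emph{Helson inequality, Hankel operators, and weak factorization on Paley--Wiener spaces of convex domains}, arXiv:2609.10730.

\bibitem{Ba3} K. Bampouras, \emph{Failure of Nehari's theorem for multiplicative Hankel forms in Schatten classes II}, arXiv:2610.06728.

\bibitem{BaP1} K. Bampouras and K.-M. Perfekt, \emph{Besov spaces and Schatten class Hankel operators for Hardy and Paley--Wiener spaces in higher dimensions}, arXiv:2409.04184.

\bibitem{BaP2} K. Bampouras and K.-M. Perfekt, \emph{Boundary-weighted Fourier inequalities for convex domains}, arXiv:2608.19806.

\bibitem{Bo} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. 152 (1984), 1--48.

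\bibitem{BrP1} O. F. Brevig and K.-M. Perfekt, \emph{Failure of Nehari's theorem for multiplicative Hankel forms in Schatten classes}, Studia Math. 228 (2015), 101--108.

\bibitem{BrP2} O. F. Brevig and K.-M. Perfekt, \emph{The Nehari problem for the Paley--Wiener space of a disc}, arXiv:2203.04653.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977), 1--22.

\bibitem{Fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. 15 (1973), 44--52.

\bibitem{Fo} J. J. F. Fournier, \emph{Discrete Fourier restriction theorems in two dimensions}, arXiv:1407.3019.

\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969, Chapter III.

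\bibitem{Gu} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. 216 (2004), 86--140.

\bibitem{He} H. Helson, \emph{Hankel forms and sums of random variables}, Studia Math. 176 (2006), 85--92.

\bibitem{Ly} T. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana 14 (1998), 215--310.

\bibitem{MLZ} T. Ma, Y. Lu and C. Zu, \emph{Nehari's problem on the polydisc and the Schatten class threshold for Helson forms}, arXiv:2612.27073.

\bibitem{Ne} Z. Nehari, \emph{On bounded bilinear forms}, Ann. of Math. 65 (1957), 153--162.

\bibitem{Ro} R. Rochberg, \emph{Toeplitz and Hankel operators on the Paley--Wiener space}, Integral Equations Operator Theory 10 (1987), 187--235.

\bibitem{SZ} A. Seeger and S. Ziesler, \emph{Riesz means associated with convex domains in the plane}, Math. Z. 236 (2001), 643--676.

\end{thebibliography}

\end{document}
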